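\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{de}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\title{Sharp resolution criteria for the digitization of smooth shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how finely a smooth shape in $\R^n$ must be sampled for its binary image to retain its topology. Suppose that a ball of radius $r$ can roll on both sides of the boundary. The image on a sampling set $S$ determines every such shape up to ambient isotopy exactly when each open ball of radius $r$ meets $S$. For the grid $h\Z^n$ this reads $h<2r/\sqrt n$. This extends the planar sampling theorem of Pavlidis and Serra to all dimensions, with the optimal constant. The union of the black voxels needs a finer grid. It has the homotopy type of the shape, and becomes isotopic to it when the voxels are slightly enlarged, whenever $h<2r/n$. The largest spacing for which this holds is $(4+o(1))r/n$.
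\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{binary image} of a set $X\subset\R^n$ records, for each point of a sampling set $S$, whether that point is inside $X$ (black) or outside (white). When $S=h\Z^n$, the cube of side $h$ centred at a sample point is called its \emph{voxel}, and the union $V$ of the black voxels is commonly used in place of $X$. A \emph{sampling theorem} is a condition on $S$ under which the topology of $X$ survives this process.

The classical setting for such theorems is that of \emph{$r$-regular} sets: at each boundary point there is a tangent ball of radius $r$ inside the set, and another outside. In the plane the optimal condition is known, but in higher dimensions two questions have remained open. Which resolution is needed for the image to determine the topology of $X$? And which is needed for $V$ itself to have that topology?

We answer the first question exactly. The image determines every $r$-regular set up to ambient isotopy if and only if no open ball of radius $r$ avoids $S$ (Theorem~\ref{thm:sampling}). On the cubic grid the condition is
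\[
r/h>\sqrt n/2 .
\]
At this resolution, any $r$-regular set consistent with the image is a correct reconstruction. We also give an explicit reconstruction, which costs an absolute constant factor in the resolution.

We answer the second question with the exact leading constant. If
\[
r/h>\min\{\,n/2,\ n/4+20n^{2/3}\,\},
\]
then $V$ is homotopy equivalent to $X$, and enlarging the voxels by any factor strictly between $1$ and $2$ gives a set isotopic to $X$. On the other hand, there are $r$-regular balls with $r/h=(1/4-o(1))n$ for which $V$ has the wrong Euler characteristic (Theorem~\ref{thm:voxel}). So in high dimensions there is a wide range of resolutions at which the image contains the topology of $X$ while its cubical complex can misrepresent it.

\subsection*{Relation to other work}

The first sampling theorems are due to Pavlidis \cite{Pav} and Serra \cite{Ser}, and concern square and hexagonal grids in the plane. Stelldinger and K\"othe \cite{SK} extended them to all planar grids of covering radius less than $r$. In higher dimensions they showed that the same condition preserves the connected components of $X$ and of its complement, together with their nesting. This says nothing about handles or knotting, and Stelldinger and Terzic \cite{ST} describe the preservation of topology beyond the plane as a hard problem. One obstacle is that for $n\geq3$ the set $V$ need not be a manifold, however fine the grid; see also Lachaud and Thibert \cite{LT}.

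For the cubic grid in $\R^3$, Stelldinger, Latecki and Siqueira \cite{SLS} gave several topologically correct reconstructions under the condition $h<r/\sqrt3$. Other three-dimensional grids and reconstructions are treated in \cite{SS,TC}. These arguments examine the possible local configurations of black and white points, and so are tied to the dimension. For $n=3$ our two conditions are $h<2r/\sqrt3$ and $h<2r/3$, both weaker than that of \cite{SLS}.

Chazal et al.\ \cite{CLRW} showed that two hypersurfaces are isotopic when their Hausdorff distance is smaller than their reach. The error bounds of \cite{SK,LT} place two boundaries with a common image only within twice the covering radius of each other, so this route to the first question loses a factor of two.

A parallel line of work concerns the meshing of implicit surfaces. Snyder \cite{Sny} introduced the requirement that in each box the surface be a graph in some coordinate direction. Plantinga and Vegter \cite{PV} showed that an isotopic mesh can be obtained from vertex signs without being correct box by box, and the two ideas were combined in \cite{LY,LYY}. These results are for $n\leq3$. Boissonnat and Wintraecken \cite{BW} proved that piecewise linear interpolation on a sufficiently fine and thick triangulation is correct in any dimension. In codimension one the isotopy class of their mesh depends only on signs, so their result shows that a sufficiently fine image determines a smooth shape. It does not identify the necessary resolution. From \cite{BW} we take the method of interpolating linearly between defining functions and using the nonsmooth critical point theory of Clarke \cite{Cla}.

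Finally, changing the colour of a point by a collapse is the standard notion of a \emph{simple point} in digital topology \cite{CB}. What we add is a geometric condition that produces such collapses in any dimension.

\subsection*{Outline}

In Section~\ref{sec:criteria} we develop local criteria for isotopy, with no reference to curvature. One asks for a monotone coordinate direction in each cube, and the other concerns the faces around a lattice point on $\partial X$. Section~\ref{sec:regular} recalls the properties of $r$-regular sets that we need. The first question is treated in Section~\ref{sec:sampling}, which uses only Lemma~\ref{lem:interp} from Section~\ref{sec:criteria}. In Section~\ref{sec:voxel} we verify the local criteria for $r$-regular sets, and construct the example that limits the resolution.

\section{The isotopy criteria}
\label{sec:criteria}

Throughout, $n\geq2$.

\begin{notation}[bodies and isotopy]
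The Euclidean norm is written $|\cdot|$, the standard basis is $e_1,\dots,e_n$, and $B(c,r)$ is an open Euclidean ball. Two subsets of $\R^n$ are \emph{isotopic} if one is carried to the other by an isotopy of homeomorphisms of $\R^n$ starting at the identity. A \emph{body} is a compact $n$-dimensional $C^1$ submanifold with boundary of $\R^n$; it may be empty or disconnected. Its outward unit normal is $\nu=(\nu_1,\dots,\nu_n)$.
\end{notation}

\begin{de}[image]
An \emph{image} of a body $X$ on a set $S\subset\R^n$ is a colouring of $S$ in which the points interior to $X$ are black and the points outside $X$ are white. Points on $\partial X$ may have either colour. The image in which they are all black is the \emph{Gauss digitization} of $X$.
\end{de}

\subsection{Interpolating defining functions}

Most of our isotopies come from a standard fact about Lipschitz functions, which we prove for completeness.

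\begin{de}[noncritical point]
A locally Lipschitz function $f$ is \emph{noncritical} at $y$ if there are a vector $w$ and a number $c>0$ such that $w\cdot\nabla f\geq c$ almost everywhere in a neighbourhood of $y$.
\end{de}

\begin{lem}[interpolation]
\label{lem:interp}
Let $f_0,f_1\colon\R^n\to\R$ be locally Lipschitz, and positive outside a compact set. Suppose that for each $s\in[0,1]$ the function $f_s=(1-s)f_0+sf_1$ is noncritical at its zeros. Then $\{f_0\leq0\}$ and $\{f_1\leq0\}$ are isotopic.
\end{lem}

\begin{proof}
It suffices to show that the isotopy class of $\{f_s\leq0\}$ is constant near each $s_0$. Let $Z$ be the zero set of $f_{s_0}$, which is compact. A partition of unity gives a smooth, compactly supported vector field $W$ with $W\cdot\nabla f_{s_0}\geq2c>0$ almost everywhere on a bounded open neighbourhood $U$ of $Z$. For $s$ near $s_0$ we then have $W\cdot\nabla f_s\geq c$ almost everywhere on $U$. By mollification, $f_s$ increases at rate at least $c$ along the flow $\Phi$ of $W$ within $U$.

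Choose $a>0$ such that $\Phi_t(Z)\subset U$ for $|t|\leq2a$. Then $(z,t)\mapsto\Phi_t(z)$ embeds $Z\times[-a,a]$. The map is open on $Z\times(-a,a)$, since points near $Z$ flow to $Z$ in a short time. For $s$ close to $s_0$, the functions $f_s$ and $f_{s_0}$ therefore have the same sign outside the image of $Z\times(-a/2,a/2)$. So $f_s$ has exactly one zero $\Phi_{\tau(z)}(z)$ on each flow segment, and $\tau$ is continuous. The isotopy slides each segment along itself, fixing the endpoints and moving $0$ to $\tau(z)$.
\end{proof}

\subsection{Voxels and white faces}

For the rest of this section the sampling set is $\Z^n$.

\begin{notation}[faces and voxels]
A \emph{face} is a product of $n$ factors, each an integer or an interval between consecutive integers. The index $j$ is a \emph{direction} of the face if the $j$-th factor is an interval. A \emph{cube} is a face of dimension $n$.

Fix an image of a body, and let $P$ be its finite set of black points. A face is \emph{white} if all its vertices are white. We denote by $K$ the union of the white faces, and by $\delta(y)$ the distance from $y$ to $K$ in the maximum norm. We put
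\[
V_\lambda=P+[-\lambda,\lambda]^n,\qquad V=V_{1/2},\qquad
p(y)=\sum_{b\in P}\prod_{j=1}^n\max\{0,\,1-|y_j-b_j|\}.
\]
Thus $p$ is the multilinear interpolant of the indicator function of $P$. It vanishes exactly on $K$.
\end{notation}

\begin{lem}[enlarged voxels]
\label{lem:enlarged}
For $\frac12<\lambda<1$ we have $V_\lambda=\{\delta\geq1-\lambda\}$. These sets are isotopic to each other, and homotopy equivalent to $V$.
\end{lem}

\begin{proof}
The lattice points within distance $\lambda$ of $y$, in the maximum norm, are the vertices of a face $F$. Its $j$-th factor is the integer nearest to $y_j$ if that integer is closer than $1-\lambda$, and is the interval containing $y_j$ otherwise. So $F$ is the smallest face at distance less than $1-\lambda$ from $y$. It follows that $y\notin V_\lambda$ if and only if $F$ is white, and this holds if and only if $\delta(y)<1-\lambda$.

To carry $V_\lambda$ to $V_{\lambda'}$, apply to each coordinate an odd increasing homeomorphism of $\R$ that commutes with integer translations and takes $\lambda$ to $\lambda'$. Finally, the boxes $b+[-\lambda,\lambda]^n$ have the same nerve for all $\lambda\in[\frac12,1)$, and the nerve theorem gives the homotopy equivalence.
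\end{proof}

\subsection{Monotone cubes}

Our first criterion is a form of Snyder's condition \cite{Sny}.

\begin{de}[cubewise monotone]
A body $X$ is \emph{cubewise monotone} if for each cube $Q$ there is an index $j$ such that $\nu_j$ is positive on all of $Q\cap\partial X$, or negative on all of it.
\end{de}

The index may change from one cube to the next, and the interpolant $p$ inherits only weak monotonicity. To obtain strict monotonicity we pass through an auxiliary function, built from averages over the faces.

\begin{lem}[multilinear interpolation]
\label{lem:multilinear}
If $X$ is cubewise monotone, then for any image of $X$ and almost every $\epsilon\in(0,1)$, the set $\{p\geq\epsilon\}$ is isotopic to $X$.
\end{lem}

\begin{proof}
Write $X=\{\omega\leq0\}$, where $\omega$ is $C^1$, has $0$ as a regular value, and equals $1$ outside a compact set. Given $\eta>0$, call a direction $j$ of a face $G$ \emph{good} for $G$ if $\partial_j\omega$ is positive on all of $G\cap\{|\omega|\leq\eta\}$, or negative on all of it. By compactness, for small $\eta$ every cube has a good direction. After reducing $\eta$, this survives a $C^1$-small, compactly supported perturbation of $\omega$, and by Lemma~\ref{lem:interp} so does the isotopy class of $X$. We may therefore assume that $\omega<-\eta$ at the black points and $\omega>\eta$ at the white points.

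By Sard's theorem, almost every $\epsilon$ is a regular value of the restriction of $p$ to the relative interior of each face. Fix such an $\epsilon$. Choose a $C^1$ function $\theta$ that equals $1$ on $(-\infty,-\eta]$ and $0$ on $[\eta,\infty)$, with $\theta'<0$ in between and $\theta(0)=\epsilon$. Put
\[
f=\epsilon-\theta\circ\omega,\qquad \hat f=\epsilon-p .
\]
Then $X=\{f\leq0\}$, and $\hat f$ is the multilinear interpolant of $f$. Both functions are noncritical at their zeros. For $\hat f$ this is because a derivative along a face is the same in all cubes containing that face.

For a continuous function $u$ on $[0,1]$ with mean value $\bar u$, define
\[
(Au)(t)=(1-t)^2u(0)+2t(1-t)\bar u+t^2u(1).
\]
This is a quadratic operator of Bernstein--Durrmeyer type. If $u$ is nondecreasing and not constant, then
\begin{equation}
\label{eq:strict}
(Au)'(t)=2(1-t)\bigl(\bar u-u(0)\bigr)+2t\bigl(u(1)-\bar u\bigr)>0
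\quad\text{for all }t\in[0,1].
\end{equation}
Let $q$ be obtained from $f$ by applying $A$ on every unit interval, in each of the $n$ variables. It is continuous, and polynomial on each cube. Outside a compact set, $f=q=\hat f=\epsilon$. We claim that every convex combination
\[
g=\alpha f+\beta q+\gamma\hat f,\qquad\beta>0,
\]
is noncritical at its zeros. The result then follows from Lemma~\ref{lem:interp}, applied to the pairs $f,q$ and $q,\hat f$.

Suppose $g(y)=0$, and let $F$ be the smallest face containing $y$. Each of $f(y)$, $q(y)$ and $\hat f(y)$ is an average of values of $f$ on $F$, so $f$ vanishes at some $x\in F$. There is an index $j$ such that either
\begin{enumerate}
\item $j$ is a direction of $F$, and is good for $F$; or
\item $j$ is not a direction of $F$, and is good for both $F+[0,1]e_j$ and $F-[0,1]e_j$.
\end{enumerate}
Indeed, otherwise we could extend $F$ in each missing direction to a side on which that direction is not good, and the resulting cube would have no good direction.

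Since $\omega(x)=0$, we may assume after a reflection that $\partial_j\omega(x)>0$. Let $G$ be any face named in the applicable case above. As $x\in G$, we have $\partial_jf\geq0$ on $G$, and $\partial_jf(x)>0$. Consequently $\partial_j\hat f\geq0$ on $G$.

On the segment of $G$ through $y$ parallel to $e_j$ we have $q=Au$, where $u(t)$ is the average of $f$ over the corresponding slice of $G$. The averaging measure is independent of $t$, and dominates a positive multiple of the Lebesgue measure of the slice, because $y$ lies in the relative interior of $F$. So $u$ is nondecreasing and not constant, and \eqref{eq:strict} gives $\partial_jq(y)>0$ within $G$.

Thus $\partial_jg(y)>0$ within $G$. Every cube containing $y$ contains one of the faces $G$, and $g$ is $C^1$ on each cube. Hence $g$ is noncritical at $y$.
\end{proof}

When $\epsilon$ is small, the set $\{p\geq\epsilon\}$ can be compared with the enlarged voxels. No hypothesis on the image is needed for this.

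\begin{lem}[low levels]
\label{lem:low}
For all sufficiently small $\epsilon>0$, the set $\{p\geq\epsilon\}$ is isotopic to $V_{1-\epsilon}$.
\end{lem}

\begin{proof}
Put $a=\frac1{2n}$. The function $p$ is positive on the compact set $\{\delta\geq a\}$, so we can take $\epsilon<a$ with $\{p\leq\epsilon\}\subset\{\delta<a\}$. We apply Lemma~\ref{lem:interp} to $\epsilon-p$ and $\epsilon-\delta$. At a zero $y$ of a convex combination of these functions we have $0<\delta(y)<a$. Define $w_j=y_j-i$ if there is an integer $i$ with $|y_j-i|<a$, and $w_j=0$ otherwise. It is enough to show that $\delta$ and $p$ both increase at a positive rate along $w$ near $y$.

Locally, $\delta$ is obtained by taking minima and maxima of $0$ and of finitely many functions $\pm(y_j-i)$ with $i\in\Z$. Only those with value $\delta(y)$ at $y$ are active near $y$, and each of these has derivative $\delta(y)>0$ along $w$.

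The vector $w$ is parallel to the smallest face $F$ containing $y$, so the derivative of $p$ at $y$ along $w$ is the same in every cube containing $y$, and may be computed in $F$. There $p$ is a nonempty sum of products that are positive at $y$, one for each black vertex $b$ of $F$. By Lemma~\ref{lem:enlarged} we have $y\notin V_{1-a}$, so $|y_j-b_j|>1-a$ for some $j$. The corresponding factor has logarithmic derivative $1$ along $w$, and each other factor has logarithmic derivative at least $-a/(1-a)$. The total is at least $1-\frac{n-1}{2n-1}>0$.
\end{proof}

\subsection{Recolouring a point}

To handle bodies that are not cubewise monotone we will dilate them until they are. The image changes when a lattice point crosses the boundary, and our second criterion ensures that this is harmless.

\begin{de}[removable point]
Let $v$ be a white point. For a face $F$ containing $v$ and a set of indices $J$, let $F_J$ be the face of $F$ through $v$ whose directions are those directions of $F$ that belong to $J$. We call $v$ \emph{removable} if $J$ can be chosen with the following property. For each white face $E\ni v$ with all its directions in $J$, there is a vector $g=g(E)=\pm e_j$ with $j\notin J$, such that $v-g$ is black, and $F+[0,1]g$ is white whenever $F\ni v$ is a white face with $F_J=E$ and $v+g\notin F$.
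\end{de}

We use three facts about compact subpolyhedra of a piecewise linear sphere \cite[Chapter~3]{RS}. First, if $\phi$ is a simplicial map from the sphere to $[0,1]$, then $\{\phi\leq\frac12\}$ is a regular neighbourhood of $\phi^{-1}(0)$. Second, if $K$ collapses to $K'$, then a regular neighbourhood of $K$ is also one of $K'$. Third, any two regular neighbourhoods of $K'$ are related by an ambient isotopy that fixes $K'$.

\begin{lem}[recolouring]
\label{lem:recolour}
Making a removable point black does not change the isotopy class of $V_\lambda$, for $\frac12<\lambda<1$.
\end{lem}

\begin{proof}
The new complex $K'$ is obtained from $K$ by deleting the faces that contain $v$. These faces fall into pairs $(F,\,F+[0,1]g)$, where $g=g(F_J)$ and $v+g\notin F$. Delete the pairs in order of decreasing $\dim F_J$, and for equal values in order of decreasing $\dim F$.

Let $G$ be a white face that contains $F$ and is not in its pair. Then either $G_J$ strictly contains $F_J$, or $G_J=F_J$ and the smaller member of the pair of $G$ strictly contains $F$. In both cases $G$ is deleted before $F$. So each deletion is an elementary collapse, and $K$ collapses to $K'$.

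The function $\phi=\min\{2\delta,1\}$ is simplicial on the barycentric subdivision of the grid. To see this, consider, up to symmetry, the simplex $\frac12\geq y_1\geq\dots\geq y_n\geq0$. There $\phi=1$ if the origin is black, and $\phi=0$ if $[0,1]^n$ is white. Otherwise $\phi=2y_{k+1}$, where $k$ is the largest index for which $[0,1]^k\times\{0\}$ is white.

Both $K$ and $K'$ contain the complement of a large box. Replacing that complement by a cone on the boundary of the box, we may regard them as compact subpolyhedra of a sphere. Then $\{\delta\leq\frac14\}$ is a regular neighbourhood of $K$, and the closure of its complement is $V_{3/4}$. The same holds for $K'$. The facts above give an isotopy between the two neighbourhoods that is supported in the box, and Lemma~\ref{lem:enlarged} covers the other values of $\lambda$.
\end{proof}

\subsection{The combined criterion}

Together, the lemmas of this section give the following result.

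\begin{thm}[local criteria]
\label{thm:criteria}
Let $X$ be a body, and suppose that for some $T\geq1$ the following hold:
\begin{enumerate}
\item \textbf{\textup{monotone cubes}}\, The dilated body $TX$ is cubewise monotone.
\item \textbf{\textup{removable points}}\, For $1\leq t<T$, and in every image of $tX$, each white lattice point on the boundary of $tX$ is removable.
\end{enumerate}
Then, for every image of $X$ on $\Z^n$, the set $V$ is homotopy equivalent to $X$, and $V_\lambda$ is isotopic to $X$ for $\frac12<\lambda<1$.
\end{thm}

\begin{proof}
For each $t\in[1,T]$, all images of $tX$ give the same isotopy class $c(t)$ of $V_\lambda$. For $t<T$ this follows from Lemma~\ref{lem:recolour}, by making the finitely many white boundary points black one at a time. For $t=T$ it follows from Lemmas \ref{lem:enlarged}, \ref{lem:multilinear} and \ref{lem:low}, which also show that $c(T)$ is the class of $TX$, and so of $X$.

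If $t'$ is close to $t$, then a lattice point interior or exterior to $tX$ is likewise interior or exterior to $t'X$. So every image of $t'X$ is an image of $tX$. Thus $c$ is locally constant, and $c(1)=c(T)$. The assertion about $V$ follows from Lemma~\ref{lem:enlarged}.
\end{proof}

\begin{remark}
For $T=1$ the second condition is empty. The interval test of Plantinga and Vegter certifies that on each cube either the defining function or one of its partial derivatives has no zero, and this implies the first condition. So Theorem~\ref{thm:criteria} gives an analogue of their result for uniform grids in every dimension.
\end{remark}

\section{Regular sets}
\label{sec:regular}

We now introduce the class of shapes to which the criteria will be applied.

\begin{de}[$r$-regular set]
A compact set $X\subset\R^n$ is \emph{$r$-regular} if for each $x\in\partial X$ there is a unit vector $\nu(x)$ such that the \emph{inner ball} $B(x-r\nu(x),r)$ is contained in $X$, and the \emph{outer ball} $B(x+r\nu(x),r)$ is disjoint from $X$.
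\end{de}

Let $\sigma_X$ be the signed distance to $\partial X$, negative inside $X$, with $\sigma_\emptyset=+\infty$. For nonempty $X$ it is $1$-Lipschitz. The following facts are standard; see \cite[Theorem~4.8]{Fed} and \cite{Wal,DT}. An $r$-regular set is a body with outward normal $\nu$. The map $(x,t)\mapsto x+t\nu(x)$ is a homeomorphism from $\partial X\times(-r,r)$ onto $\{|\sigma_X|<r\}$. On this collar $\sigma_X$ is $C^1$, with value $t$ and gradient $\nu(x)$.

The Lipschitz bound in the next lemma is also known \cite{Wal,DT}. Its averaged form lets us use the radius of a set in place of its diameter.

\begin{lem}[normal variation]
\label{lem:normal}
If $X$ is $r$-regular, then $|\nu(x)-\nu(x')|\leq|x-x'|/r$ for all $x,x'\in\partial X$. If $x$ is a random point of $\partial X$ confined to a closed ball of radius $R$, then
\[
\mathbb E\,\bigl|\nu(x)-\mathbb E\,\nu(x)\bigr|^2\leq R^2/r^2 .
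\]
\end{lem}

\begin{proof}
Write $\nu,\nu'$ for the two normals. The inner ball at either point is disjoint from the outer ball at the other, so $|x-x'\pm r(\nu+\nu')|\geq2r$. Adding the squares gives
\[
|x-x'|^2\geq r^2\bigl(4-|\nu+\nu'|^2\bigr)=r^2|\nu-\nu'|^2 .
\]
The variance of a random vector is half the mean squared distance between two independent copies. So the variance of $\nu(x)$ is at most $r^{-2}$ times that of $x$, which is at most $R^2$.
\end{proof}

\section{What an image determines}
\label{sec:sampling}

In this section the sampling set is arbitrary. We compare two sets with the same image by interpolating their signed distance functions. The only way for a critical zero to appear is that an inner ball of one set is an outer ball of the other, and the image rules this out.

\begin{thm}[sampling]
\label{thm:sampling}
For $S\subset\R^n$ and $r>0$, the following are equivalent:
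\begin{enumerate}
\item Every open ball of radius $r$ meets $S$.
\item Any two $r$-regular sets with a common image on $S$ are isotopic.
\end{enumerate}
For $S=h\Z^n$ these hold if and only if $h<2r/\sqrt n$.
\end{thm}

\begin{proof}
If $B(c,r)$ avoids $S$, then its closure and the empty set share the image that is entirely white. So (2) implies (1).

Assume (1), and let $X$ and $Y$ be $r$-regular sets with a common image. Then
\begin{equation}
\label{eq:noball}
\text{no open $r$-ball lies in one of $X,Y$ and is disjoint from the other,}
\end{equation}
because such a ball would contain a point of $S$ that is both black and white. Let $f_0$ and $f_1$ be $\sigma_X$ and $\sigma_Y$ truncated to $[-r,r]$. They are $1$-Lipschitz, and equal to $r$ outside a compact set. By Lemma~\ref{lem:interp}, we need only show that $f_s$ is noncritical at any zero $y$.

If $s<\frac12$, then $|f_0(y)|\leq\frac s{1-s}r<r$. So $f_0$ is $C^1$ near $y$, and $\nu=\nabla f_0(y)$ is a unit vector. Almost everywhere near $y$ we have
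\[
\nu\cdot\nabla f_s\geq(1-s)\,\nu\cdot\nabla f_0-s\geq\tfrac12(1-2s)>0 .
\]
The case $s>\frac12$ is symmetric.

If $s=\frac12$, put $t=f_0(y)=-f_1(y)$. Applying \eqref{eq:noball} to $B(y,r)$ gives $|t|<r$. So both functions are $C^1$ near $y$, with unit gradients $\nu$ and $\nu'$ at $y$. Suppose $\nu'=-\nu$. Then $x=y-t\nu=y+t\nu'$ lies on $\partial X$ with normal $\nu$, and on $\partial Y$ with normal $-\nu$. The ball $B(x-r\nu,r)$ contradicts \eqref{eq:noball}. Hence $\nabla f_{1/2}(y)\neq0$.

The last statement holds because the covering radius of $h\Z^n$ is $h\sqrt n/2$.
\end{proof}

With a somewhat denser sample there is a simple formula for a reconstruction. Like the power crust \cite{ACK}, it separates two families of empty balls. Given an image, let $C_-$ be the set of centres of open $r$-balls that contain no white point, and $C_+$ the set of centres of those that contain no black point. Both sets are closed. Put
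\[
g(y)=\operatorname{dist}(y,C_-)-\operatorname{dist}(y,C_+).
\]

\begin{prop}[explicit reconstruction]
\label{prop:explicit}
Let $X$ be a nonempty $r$-regular set. Suppose that every closed ball of radius $\rho$ meets $S$, where $\rho<(1-1/\sqrt2)r$. Then $\{g\leq0\}$ is isotopic to $X$, and the closest-point projection maps $\{g=0\}$ homeomorphically onto $\partial X$.
\end{prop}

\begin{proof}
Points of $C_-$ and $C_+$ are at distance at least $D=2(r-\rho)>\sqrt2\,r$. Otherwise the two balls would share a closed ball of radius $\rho$, and hence a sample point. The set $C_-$ contains $\{\sigma_X\leq-r\}$, so $g<0$ there. Likewise $C_+$ contains $\{\sigma_X\geq r\}$, and $g>0$ there.

Suppose $g$ vanishes at $y=x+t\nu$, where $x\in\partial X$, $\nu=\nu(x)$ and $|t|<r$. Let $c_\pm$ be any nearest points to $y$ in $C_\pm$, at common distance $d>0$. Since $x\pm r\nu\in C_\pm$, we have $d\leq r$, and also $|c_\mp-(x\pm r\nu)|\geq D$. Expanding the squares of the last two inequalities gives
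\[
\nu\cdot(y-c_-)\geq\frac{D^2-d^2}{2(r-t)}-\frac{r-t}2,\qquad
\nu\cdot(c_+-y)\geq\frac{D^2-d^2}{2(r+t)}-\frac{r+t}2 .
\]
As $D^2-d^2>r^2$, their sum yields
\[
\nu\cdot(c_+-c_-)\geq\frac{r(D^2-d^2)}{r^2-t^2}-r>0 .
\]
Each one-sided derivative of $t\mapsto g(x+t\nu)$ at this zero equals $\nu\cdot(c_+-c_-)/d$ for some choice of nearest points. So $g$ passes from negative to positive at each of its zeros on the normal segment, and it has exactly one, at $t=\tau(x)$. The function $\tau\colon\partial X\to(-r,r)$ has a compact graph, and is therefore continuous. Sliding along the normal segments gives the isotopy.
\end{proof}

\section{The voxel model of a regular set}
\label{sec:voxel}

We return to the grid $\Z^n$, and verify the two conditions of Theorem~\ref{thm:criteria}.

\subsection{Monotone cubes}

A unit normal has a coordinate of size at least $1/\sqrt n$, and over a cube it varies by about $\sqrt n/(2r)$ around its mean. Comparing these two quantities suggests the following bound.

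\begin{lem}[a monotone direction]
\label{lem:direction}
If $r>n/2$, then every $r$-regular set is cubewise monotone.
\end{lem}

\begin{proof}
Suppose the condition fails for a cube $Q$. Then for each $j$ there is a probability measure on at most two points of $Q\cap\partial X$ whose mean normal $w^{(j)}$ is orthogonal to $e_j$. The average of these $n$ measures has mean normal $w=\frac1n\sum_jw^{(j)}$. Since $Q$ has circumradius $\sqrt n/2$, Lemma~\ref{lem:normal} gives
\[
1-|w|^2\leq\frac n{4r^2}<\frac1n .
\]
But $|w^{(j)}|\leq1$, so
\[
|w|^2=\frac1n\sum_jw\cdot w^{(j)}
\leq\frac1n\sum_j\sqrt{|w|^2-w_j^2}
\leq|w|\sqrt{1-\frac1n}.
\]
Thus $|w|^2\leq1-\frac1n$, a contradiction.
\end{proof}

\subsection{Removable points}

For large $n$ we gain a factor of two by examining only the white faces. Such a face stays close to $\partial X$ only along those of its directions that are nearly tangent. If there are $k$ such directions, then the normal varies by about $\sqrt k/(2r)$, while one of the other coordinates of the normal has size about $1/\sqrt{n-k}$. So we need $r$ to exceed roughly $\frac12\sqrt{k(n-k)}$, which is at most $n/4$.

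\begin{lem}[boundary points are removable]
\label{lem:removable}
Suppose $n\geq80^3$ and $r\geq n/4+20n^{2/3}$. In any image of an $r$-regular set $X$, every white lattice point $v\in\partial X$ is removable.
\end{lem}

\begin{proof}
Using the symmetries of the grid, assume that $v=0$ and that the normal $a=\nu(0)$ has nonnegative coordinates. Put
\[
\eta=n^{-2/3},\qquad J=\{j: a_j<\eta\},\qquad k=|J|,\qquad\ell=n-k .
\]
Then $\sum_{j\notin J}a_j^2\geq1-n^{-1/3}$, so $\ell\geq1$. Also $\frac1{2r}\leq\frac2n\leq\frac\eta2$.

A point $u$ lies in the outer ball $O$ at the origin if and only if $a\cdot u>|u|^2/(2r)$, and in the inner ball if and only if $a\cdot u<-|u|^2/(2r)$. In particular, $-e_j$ is black for each $j\notin J$.

Let $u$ be a vertex of a white face through the origin. Each point $u_je_j$ is a vertex of the same face, and so is white. It follows that $u_j\in\{0,1\}$ for $j\notin J$, and that $a_ju_j\geq-\frac1{2r}$ for $j\in J$. If $s(u)$ denotes the number of indices $j\notin J$ with $u_j=1$, then
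\[
a\cdot u-\frac{|u|^2}{2r}
=\sum_{u_j\neq0}\Bigl(a_ju_j-\frac1{2r}\Bigr)
\geq\frac{\eta\,s(u)}2-\frac kr
\geq\frac{\eta\,s(u)}2-4 .
\]
Therefore
\begin{equation}
\label{eq:deep}
u\in O\quad\text{whenever }s(u)>8/\eta .
\end{equation}

Now fix a white face $E\ni0$ with all its directions in $J$. Let $\Omega$ be the closed ball about the centre of $E$ whose radius $R$ is given by $R^2=k/4+8/\eta+1$. We claim that
\begin{equation}
\label{eq:outward}
\text{for some } j\notin J,\qquad \nu_j>0\ \text{ on }\Omega\cap\partial X .
\end{equation}
If not, choose for each $j\notin J$ a point $x_j\in\Omega\cap\partial X$ with $\nu_j(x_j)\leq0$, and let $w$ be the mean of the $\ell$ vectors $\nu(x_j)$. Since $0\in\Omega$, Lemma~\ref{lem:normal} gives $|w-a|\leq2R/r$, and also
\[
\sum_{j\notin J}\max\{w_j,0\}^2\leq\sum_{j\notin J}|\nu(x_j)-w|^2\leq\frac{\ell R^2}{r^2}.
\]
As the $a_j$ are nonnegative, the triangle inequality now yields
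\[
\sqrt{1-n^{-1/3}}\leq\Bigl(\sum_{j\notin J}a_j^2\Bigr)^{1/2}\leq\frac{\sqrt\ell\,R+2R}r .
\]
We have $R^2\leq k/4+9n^{2/3}\leq n$, so $2R\leq n^{2/3}$. Since $k\ell\leq n^2/4$, we also have
\[
\ell R^2\leq\frac{n^2}{16}+9n^{5/3}\leq\Bigl(\frac n4+18n^{2/3}\Bigr)^2 .
\]
Hence
\[
r\leq\Bigl(\frac n4+19n^{2/3}\Bigr)\bigl(1+n^{-1/3}\bigr)<\frac n4+20n^{2/3},
\]
contrary to the hypothesis. This proves \eqref{eq:outward}.

Take $g(E)=e_j$, with $j$ as in \eqref{eq:outward}. Let $F\ni0$ be a white face with $F_J=E$ and $e_j\notin F$, and let $u$ be a vertex of $F$, so that $u_j=0$. We must show that $u+e_j$ is white.

If $s(u)>8/\eta$, then $u\in O$ by \eqref{eq:deep}, and $u+e_j\in O$ because $a_j>\frac1{2r}$. Otherwise the edge from $u$ to $u+e_j$ lies in $\Omega$. By \eqref{eq:outward}, wherever this edge meets $\partial X$ it points transversally out of $X$. Since $u$ is not interior to $X$, the edge is outside $X$ immediately after $u$, and it cannot return. So $u+e_j\notin X$.
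\end{proof}

\subsection{A ball with the wrong Euler characteristic}

To show that the constant $\frac14$ cannot be improved, we arrange for a white face of about half the dimension to be blocked in every other direction. The boundary is a quadric near this face, and we first check that it can be closed up.

\begin{lem}[closing a quadric]
\label{lem:closing}
Let $H\subset\R^n$ be a linear hyperplane, and $\psi$ a quadratic form on $H$ whose Hessian has operator norm less than $1/r$. For any $R>0$ there is an $r$-regular set, homeomorphic to a ball, that agrees in $B(0,R)$ with the closed region below the graph of $\psi$. It remains an $r$-regular ball if the graph is changed by a sufficiently $C^2$-small function supported in $H\cap B(0,R)$.
\end{lem}

\begin{proof}
Multiply $\psi$ by a smooth, compactly supported cutoff $\zeta\colon H\to[0,1]$ that equals $1$ for $|y|\leq R$. Taking for $\zeta$ a slowly decreasing function of $\log|y|$, we can have $|\nabla\zeta|\leq\kappa/|y|$ and $\|D^2\zeta\|\leq\kappa/|y|^2$ for any given $\kappa>0$. Then
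\[
\|D^2(\zeta\psi)\|\leq(1+3\kappa)\|D^2\psi\|<1/r
\]
for small $\kappa$, and the strict bound persists under $C^2$-small changes. For points $x,x'$ on the graph, the distance from $x'$ to the tangent hyperplane at $x$ is at most the vertical distance, and so at most $|x-x'|^2/(2r)$. Thus the graph avoids both open $r$-balls tangent to it at $x$.

The region below this graph agrees with the lower half-space outside some ball $B(0,R')$, where $R'\geq R$. Take $L>R'+4r$, and let $X_0$ be the closed $L$-neighbourhood of the horizontal disc of radius $L$ centred at depth $L$ below the origin. It is convex and $L$-regular, and agrees with the half-space in $B(0,L)$. Within $B(0,L)$, replace $X_0$ by the region below the graph. In any ball of radius $2r$ the result agrees with one of these two sets, so it is $r$-regular. Flattening the graph shows that it is homeomorphic to $X_0$.
\end{proof}

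Recall that a \emph{Hadamard matrix} is a square matrix with entries $\pm1$ and orthogonal rows.

\begin{lem}[a blocked face]
\label{lem:example}
Suppose there is a Hadamard matrix of order $m\geq4$. If $n\geq2m-1$ and $r<(m-1)/2$, then there is an $r$-regular set in $\R^n$, homeomorphic to a ball, whose Gauss digitization has $\chi(V)\neq1$.
\end{lem}

\begin{proof}
Put $k=m-1$. Change the signs of columns so that the first row of the Hadamard matrix consists of ones, delete that row, and halve the other entries. The resulting $k\times m$ matrix $U$ has operator norm $\sqrt m/2$. Its columns $u_1,\dots,u_m$ are distinct vertices of $[-\frac12,\frac12]^k$, and their sum is zero.

Use coordinates $(x,w,z)\in\R^k\times\R^m\times\R^{n-k-m}$, and translate the lattice so that $F=[-\frac12,\frac12]^k\times\{0\}\times\{0\}$ is a face. Consider
\[
Y=\Bigl\{\,\sum_{i=1}^mw_i\,c_i(x)\leq0\,\Bigr\},
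\qquad c_i(x)=1-\frac4k\,x\cdot u_i .
\]
Take the height of a point to be $\sum_iw_i/\sqrt m$. Because $\sum_iu_i=0$, the form
\[
\psi=\frac4{k\sqrt m}\,x\cdot Uw
\]
is constant on vertical lines, and $Y$ is the region below its graph. The Hessian of $\psi$ has norm $2/k<1/r$. By Lemma~\ref{lem:closing} there is an $r$-regular ball $X$ that agrees with $Y$ near all the cubes meeting $F$.

The flat $\{w=0\}$ lies in $\partial Y$. Since $2^k>m$, we can choose a vertex $v$ of $F$ that is none of the $u_i$. Lowering the graph slightly near the vertices of $F$, we obtain an $r$-regular ball $X'$ that contains the same lattice points as $X$, except for those vertices. Doing so near all of them but $v$ gives another, $X''$. The Gauss digitizations of $X'$ and $X''$ differ only at $v$.

We list the white faces through $v$ for $X'$. The neighbours of $v$ in $\{w=0\}$ that are not vertices of $F$ are black. At a vertex $x$ of $F$ we have $c_i(x)\geq0$, with equality if and only if $x=u_i$. So the neighbours of $v$ with some $w_i=-1$ are black. Moreover, a point $(x,w,0)$ with $w\in\{0,1\}^m$ is white, unless $w$ is the $i$-th basis vector and $x=u_i$ for some $i$. The white faces through $v$ are therefore exactly
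\[
E\times[0,1]^I,\qquad E\text{ a face of }F\text{ containing }v,\quad I\subset\{i:u_i\notin E\}.
\]
For fixed $E$, the sum of $(-1)^{\dim E+|I|}$ over these sets $I$ vanishes unless $E$ contains every $u_i$. This happens only for $E=F$, since the barycentre of the $u_i$ is the centre of $F$. So the sum of $(-1)^{\dim G}$ over the white faces $G\ni v$ is $(-1)^k$.

The cells of $V$ are dual to the faces $G$ that are not white, and have dimension $n-\dim G$. Making $v$ black thus changes $\chi(V)$ by $(-1)^{n-k}$. For at least one of $X'$ and $X''$ we have $\chi(V)\neq1$.
\end{proof}

\subsection{Resolution criteria for voxels}

We now restore the spacing $h$, so that $V_\lambda=P+[-\lambda h,\lambda h]^n$ and $V=V_{1/2}$.

\begin{thm}[voxel resolution]
\label{thm:voxel}
Consider $r$-regular sets in $\R^n$, sampled on $h\Z^n$.
\begin{enumerate}
\item If
\[
r/h>\min\{\,n/2,\ n/4+20n^{2/3}\,\},
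\]
then for every image of every $r$-regular set $X$, the set $V$ is homotopy equivalent to $X$, and $V_\lambda$ is isotopic to $X$ for $\frac12<\lambda<1$.
\item If $r/h<(m-1)/2$, where $m$ is the order of a Hadamard matrix and $4\leq m\leq(n+1)/2$, then both conclusions fail for the Gauss digitization of some $r$-regular ball.
\end{enumerate}
Consequently, for either conclusion, the infimum of the ratios $r/h$ that guarantee it is $\bigl(\frac14+o(1)\bigr)n$.
\end{thm}

\begin{proof}
Scale so that $h=1$. If $r>n/2$, then Lemma~\ref{lem:direction} allows us to apply Theorem~\ref{thm:criteria} with $T=1$. In the remaining case of (1) we have $n/4+20n^{2/3}<r\leq n/2$, and so $n>80^3$. Choose $T$ with $Tr>n/2$. Since $tX$ is $tr$-regular, Lemmas \ref{lem:direction} and \ref{lem:removable} give the two conditions of Theorem~\ref{thm:criteria}.

Part (2) follows from Lemmas \ref{lem:example} and \ref{lem:enlarged}. Paley \cite{Pal} constructed a Hadamard matrix of order $q+1$ for every prime $q\equiv3\pmod4$. By the prime number theorem for arithmetic progressions, we can therefore take $m=\bigl(\frac12-o(1)\bigr)n$, which gives the last assertion.
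\end{proof}

\begin{remark}
Two refinements are left open. We have not determined the exact threshold in Theorem~\ref{thm:voxel} for any fixed $n\geq3$. We also do not know an efficient reconstruction that works throughout the range of Theorem~\ref{thm:sampling}; on the cubic grid, Proposition~\ref{prop:explicit} covers $h<(2-\sqrt2)r/\sqrt n$.
\end{remark}

\end{document}
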